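\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,prodint,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short derivation of the canonical gradient of intervention-specific mean outcomes in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the formula of Rytgaard, Gerds and van der Laan for the canonical gradient of an intervention-specific mean outcome when treatments, covariates, censoring and death are recorded at random times. Their efficiency theorem for targeted estimation rests on this formula.

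We construct submodels along which each non-interventional factor of the likelihood is exactly linear in the parameter. The pathwise derivative and the orthogonality of the scores can then be read off, and one covariance calculation gives every term of the gradient. The intensities may be continuous, discrete or mixed, events may be tied, and neither the weights nor the number of events need be bounded.
\end{abstract}

\section{Introduction}

We consider independent subjects followed over a time interval $[0,\tau]$, during which covariates are measured, treatments are decided, and censoring or death may occur, all at random times. The parameter of interest, $\Psi(P)$, is the mean of an outcome under a regime that dictates the treatment decisions and removes censoring. Our subject is its canonical gradient, which determines both the efficiency bound and the equation solved by a targeted estimator.

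The parameter is given by the g-computation formula \citep{R86,GR04}. Its efficient estimation on a fixed time grid is well understood \citep{BR05,LG12}. In continuous time, \citet{Ro11} treats interventions as changes of measure, and conditions for a causal interpretation are given by \citet{RSR26} and \citet{ORMG26}.

The canonical gradient in continuous time is Theorem 1 of \citet{RGL}, henceforth RGL, whose arXiv numbering we follow. Their proof passes to a model with known treatment and censoring mechanisms, describes three kinds of tangent space, and projects an inverse probability weighted influence curve on each in turn. \citet{OMRYG26} obtain an event-indexed form of the gradient from a G\^ateaux derivative calculated for discrete data. \citet{D26} treat a related multi-state problem with the martingale representation theorem, assuming absolutely continuous hazards, bounded weights and a bounded number of transitions.

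The proof given here has two steps. First, a factor of the likelihood can be fluctuated so that it is multiplied by exactly $1+\eps S$, with $S$ a bounded stochastic integral. The parameter is then a polynomial in $\eps$, and scores of different factors are orthogonal because the fluctuated likelihood integrates to one. Second, the covariance of any variable with $S$ depends only on how far an event moves the conditional mean of that variable. For the claimed gradient and for the outcome, these movements differ exactly by the density between the post-interventional and the observed law of the past, so the two covariances agree. We need no martingale representation theorem, no predictable covariation processes, no auxiliary estimator, and no separate arguments for baseline, marks and intensities.

The ingredients have precedents. Submodels $(1+\eps S)\,dP$ are classical in the unrestricted model \citep[Example 25.16]{V98}. The covariance calculation underlies the projection of a martingale on a random measure (\citealp{J75}; \citealp[Theorem III.4.20]{JS03}), and a form of it occurs in Lemma 7 of RGL. That the treatment and censoring model does not affect the gradient is a general principle of \citet{LR03}, which we verify directly. Our contribution is to show that linear submodels respect the factorization of the likelihood, and that this reduces the theorem to that one calculation.

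\subsection{Organization of article}

Section \ref{sec:problem} sets up the estimation problem and states the formula for the gradient. Section \ref{sec:eff} deduces the efficiency theorem, and Section \ref{sec:disc} is a brief discussion. The formula is proved in Appendices \ref{app:prelim}--\ref{app:proof}. Appendix \ref{app:rem} adds a derivation of the second-order remainder.

\section{Formulation of the estimation problem}\label{sec:problem}

\subsection{Notation and setup}

An observation $O$ consists of baseline covariates $L_0$ and counting processes $N^\ell,N^a,N^c,N^d$ with finitely many jumps in $(0,\tau]$. A covariate value $L(t)$ is recorded at each jump of $N^\ell$, and a treatment $A(t)$ from a finite set at each jump of $N^a$. A jump of $N^c$ (censoring) or $N^d$ (death) ends the follow-up. We work on the space of such paths with its natural filtration $(\F_t)$, and take $\F_{0-}$ to be trivial.

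A law is specified by the distribution of $L_0$, predictable cumulative intensities $\Lambda^\ell,\Lambda^a,\Lambda^c,\Lambda^d$ with atoms of size at most one, and predictable distributions $\mu_t$ of $L(t)$ and $\pi_t$ of $A(t)$. We put $M^x=N^x-\Lambda^x$. The interventional part is $G=(\pi,\Lambda^c)$, and the remainder of the specification is $Q$.

To handle all parts of $Q$ at once, we regard $L_0$ as the mark of a baseline event, of type $b$, which occurs at time zero. For $x\in\X=\{b,\ell,a,d\}$, let $N^x(dt,dz)$ count the events of type $x$ with their marks, and set
\[
\nu^x(dt,dz)=\Lambda^x(dt)\,\mu^x_t(dz).
\]
Here $\Lambda^b$ is the unit mass at zero, $\mu^b$ is the law of $L_0$, and $\mu^\ell=\mu$. Events of types $a$ and $d$ carry a constant dummy mark. In particular, $A(t)$ is not counted as a mark. The likelihood of RGL is then
\begin{equation}\label{eq:lik}
dP_{Q,G}=\Prodi_{t\le\tau}dG_t\,\prod_{x\in\X}q^x,\qquad
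q^x=\Prodi_{t\le\tau}\nu^x(dt,dz)^{\Delta N^x(t)}\{1-\Lambda^x(dt)\}^{1-\Delta N^x(t)},
\end{equation}
where $z$ is the observed mark and
\[
dG_t=\pi_t(A(t))^{\Delta N^a(t)}\,\Lambda^c(dt)^{\Delta N^c(t)}\{1-\Lambda^c(dt)\}^{1-\Delta N^c(t)}.
\]
This is the usual point process likelihood (\citealp{J75}; \citealp[Section II.7]{ABGK}). Under any law with the factor $q^x$, the compensator of $N^x$ is $\nu^x$. At a common atom of several intensities, \eqref{eq:lik} makes the components independent given the past, so ties are allowed.

\subsection{Statistical model}

The model is $\mathcal M=\{P_{Q,G}:Q\in\mathcal Q,\ G\in\mathcal G\}$. The set $\mathcal G$ is arbitrary, and $Q$ is unrestricted. One may also require the intensities $\Lambda^\ell,\Lambda^a,\Lambda^d$ to be absolutely continuous, or to live on a fixed grid, since our submodels preserve either property.

\subsection{Interventions and target parameter}

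An intervention $G^*$ consists of a fixed treatment rule $\pi^*$ and zero censoring intensity. For $P=P_{Q,G}$, write $P^*=P_{Q,G^*}$, and let $\E$ and $\E^*$ be the corresponding expectations. The outcome $Y$ is any function of $O$ with values in $[0,1]$, the main case being $Y=N^d(\tau)$. The target parameter is
\[
\Psi(P)=\E^*[Y].
\]

\begin{assumption}[Positivity]\label{ass:pos}
$P^*\ll P$.
\end{assumption}

Let $W=dP^*/dP$. The factors $q^x$ cancel from the likelihood ratio of the history up to any time, so
\[
w_t:=\E[W\mid\F_{t-}]=\Prodi_{s<t}\frac{dG^*_s}{dG_s}.
\]

\subsection{Canonical gradient}

We use the terminology of \citet[Section 25.3]{V98}. Consider a family of submodels $P_\eps$ through $P$ that are differentiable in quadratic mean. A \emph{gradient} is a mean-zero $\phi\in L_2(P)$ such that, along each submodel, the derivative of $\Psi(P_\eps)$ at zero is the inner product of $\phi$ with the score. The \emph{canonical gradient} is the unique gradient in the closed linear span of the scores. As in RGL, the submodels fluctuate the likelihood factor by factor. The fluctuations of $G$ are arbitrary. Those of $Q$ are given in Lemma \ref{lem:lin} and generate the same tangent space as in RGL (Remark \ref{rem:tangent}).

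Define the conditional means
\begin{align*}
m^x(t,z)&=\E^*[Y\mid \text{an event of type $x$ with mark $z$ occurs at $t$},\ \F_{t-}],\\
m^x(t,\emptyset)&=\E^*[Y\mid\Delta N^x(t)=0,\ \F_{t-}],
\end{align*}
whose precise meaning is recorded in Appendix \ref{app:prelim}. Put
\[
k^x(t,z)=m^x(t,z)-m^x(t,\emptyset).
\]

\begin{thm}[Canonical gradient]\label{thm:main}
Let Assumption \ref{ass:pos} hold. If $\Psi$ has a gradient at $P$, which is the case whenever $WY\in L_2(P)$, then its canonical gradient in $\mathcal M$ is
\begin{equation}\label{eq:D}
D^*(P)=\sum_{x\in\X}\int w_t\,k^x(t,z)\,(N^x-\nu^x)(dt,dz).
\end{equation}
For $Y=N^d(\tau)$, this reads
\begin{equation}\label{eq:long}
\begin{split}
&D^*(P)=\E^*[Y\mid\F_0]-\Psi(P)\\
&+\int_0^\tau w_t\big(\E^*[Y\mid L(t),N^\ell(t),\F_{t-}]-\E^*[Y\mid N^\ell(t),\F_{t-}]\big)N^\ell(dt)\\
&+\sum_{x=\ell,a}\int_0^\tau w_t\big(\E^*[Y\mid\Delta N^x(t)=1,\F_{t-}]\\[-0.7em]
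&\hspace{9em}-\E^*[Y\mid\Delta N^x(t)=0,\F_{t-}]\big)M^x(dt)\\
&+\int_0^\tau w_t\big(1-\E^*[Y\mid N^d(t)=0,\F_{t-}]\big)M^d(dt).
\end{split}
\end{equation}
\end{thm}

Display \eqref{eq:long} is Theorem 1 of RGL. Their statement presupposes that a gradient exists, and their proof projects $WY-\Psi(P)$ in $L_2(P)$, so no hypothesis has been added.

\section{Efficiency of substitution estimators}\label{sec:eff}

Let $\mathbb P_n$ be the empirical distribution of $n$ independent observations from a law $P_0$ that satisfies the hypotheses of Theorem \ref{thm:main}. Write $Pf=\int f\,dP$, and define the remainder
\[
R_2(P,P_0)=\Psi(P)-\Psi(P_0)+P_0D^*(P).
\]
Theorem 2 of RGL now follows by their own short argument, which we include for completeness.

\begin{thm}\label{thm:eff}
Let $\hat P_n$ be an estimator with $\mathbb P_nD^*(\hat P_n)=o_P(n^{-1/2})$, and assume:
\begin{enumerate}
\item $R_2(\hat P_n,P_0)=o_P(n^{-1/2})$;
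\item $D^*(\hat P_n)$ lies in a fixed $P_0$-Donsker class and $P_0\{D^*(\hat P_n)-D^*(P_0)\}^2=o_P(1)$.
\end{enumerate}
Then $\Psi(\hat P_n)-\Psi(P_0)=\mathbb P_nD^*(P_0)+o_P(n^{-1/2})$, and $\Psi(\hat P_n)$ is asymptotically efficient at $P_0$.
\end{thm}

\begin{proof}
The estimating equation and the first condition give
\[
\Psi(\hat P_n)-\Psi(P_0)=(\mathbb P_n-P_0)D^*(\hat P_n)+o_P(n^{-1/2}).
\]
The second condition implies $(\mathbb P_n-P_0)\{D^*(\hat P_n)-D^*(P_0)\}=o_P(n^{-1/2})$ \citep[Lemma 19.24]{V98}. By Theorem \ref{thm:main}, $D^*(P_0)$ has mean zero and is the canonical gradient. An estimator that is asymptotically linear in the canonical gradient is regular and efficient \citep[Lemma 25.23]{V98}.
\end{proof}

\begin{remark}[Second-order remainder]
Give the subscript $0$ to quantities computed under $P_0$. In the absence of ties, and under the regularity conditions of Proposition \ref{prop:rem},
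\begin{equation}\label{eq:rem}
R_2(P,P_0)=\sum_{x=\ell,a,d}\E_0\int(w-w_0)\,k^x\,d(\nu_0^x-\nu^x).
\end{equation}
This is the doubly robust product form found by RGL. Neither theorem depends on it.
\end{remark}

\section{Discussion}\label{sec:disc}

The proof uses only that $P$ and $P^*$ share the factors $q^x$, that these factors vary freely, and that $P^*\ll P$. It therefore applies unchanged with further event types. It also covers interventions on the schedule of treatment visits: move $q^a$ into the interventional part and delete $a$ from $\X$. We have not revisited the rates that RGL establish for the highly adaptive lasso, which serve to verify the conditions of Theorem \ref{thm:eff}.

\appendix
\section{Analysis of the estimation problem}

\subsection{Preliminaries}\label{app:prelim}

Integrals without limits run over $[0,\tau]$ and over the marks. Predictable functions are taken in fixed versions, defined on every path. For a type $x$ and a predictable $h(t,z)$, write
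\[
\hat h_t=\int h(t,z)\,\nu^x(\{t\},dz),\qquad
I^x_t(h)=\int_{[0,t]}h\,d(N^x-\nu^x),\qquad I^x(h)=I^x_\tau(h).
\]
The process $I^x_t(h)$ jumps by $h-\hat h$ at an event of type $x$, and by $-\hat h$ at other times.

We use two standard facts about a law $R$ of the form \eqref{eq:lik}.
\begin{enumerate}
\item[(a)] If $R$ has the factor $q^x$ and $h$ is predictable with $\E_R\int|h|\,d\nu^x<\infty$, then $\E_R\int h\,dN^x=\E_R\int h\,d\nu^x$, and $I^x_t(h)$ is a mean-zero martingale \citep[Theorem II.1.8]{JS03}.
\item[(b)] If $X\ge0$ is integrable and $C$ is a predictable increasing process started at zero, then $\E_R[XC_\tau]=\E_R\int\E_R[X\mid\F_{t-}]\,dC_t$ \citep[Lemma I.3.12, with monotone convergence]{JS03}.
\end{enumerate}
Time zero is included by starting the clock slightly earlier. Fact (b) extends by linearity to signed, integrable quantities. With $R=P$ and $X=W$, it gives
\begin{equation}\label{eq:change}
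\E^*\int h\,d\nu^x=\E\int w\,h\,d\nu^x.
\end{equation}

Conditioning on an event at time $t$ has its usual meaning: $m^x(t,z)$ is the predictable function, with values in $[0,1]$, such that
\begin{equation}\label{eq:m}
\E^*\Big[Y\int h\,dN^x\Big]=\E^*\int h\,m^x\,dN^x\qquad\text{for all predictable }h\ge0.
\end{equation}
It exists by the Radon--Nikodym theorem.

Let $m_t=\E^*[Y\mid\F_{t-}]$. Off the atoms of $\Lambda^x$, the condition $\Delta N^x(t)=0$ has conditional probability one, and $m^x(t,\emptyset)=m_t$. The atoms are covered by countably many predictable times, at which $m^x(t,\emptyset)\in[0,1]$ is an ordinary conditional mean. In both cases the law of total expectation gives, $P^*$-almost surely,
\[
m_t=\hat m^x_t+\{1-\Delta\Lambda^x(t)\}\,m^x(t,\emptyset).
\]
Since $\hat k^x_t=\hat m^x_t-\Delta\Lambda^x(t)\,m^x(t,\emptyset)$, this says that
\begin{equation}\label{eq:total}
k^x(t,z)-\hat k^x_t=m^x(t,z)-m_t.
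\end{equation}

\subsection{Linear submodels}

For $j=1,2,\dots$, consider the predictable set
\[
B_j=\Big\{t:\ w_t+\sum_{x\in\X}\{N^x(t-)+\Lambda^x(t-)\}\le j\Big\}.
\]
Each $N^x$ and $\nu^x$ gives it mass at most $j+1$. For $P$-almost every path, $B_j=[0,\tau]$ once $j$ is large. Let $\mathscr H_j$ be the space of bounded predictable functions that vanish off $B_j$.

\begin{lemma}\label{lem:lin}
Let $S=I^x(h)$ with $h\in\mathscr H_j$. For small $|\eps|$ there is a compensator $\nu^x_\eps$ such that, whatever the other factors are, replacing $\nu^x$ by $\nu^x_\eps$ in \eqref{eq:lik} multiplies the law by $1+\eps S$.
\end{lemma}

\begin{proof}
The process $S_t=I^x_t(h)$ is uniformly bounded. For small $|\eps|$, the predictable function $u=\eps h/(1+\eps S_{t-})$ therefore satisfies $|u|\le1/3$. Put
\begin{equation}\label{eq:tilt}
\nu^x_\eps=(1+u-\hat u)\,\nu^x,\qquad\text{so that}\qquad
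1-\Delta\Lambda^x_\eps=(1-\hat u)(1-\Delta\Lambda^x).
\end{equation}
This measure is nonnegative, its atoms are at most one, and atoms of size one are preserved.

By \eqref{eq:tilt}, $q^x$ is multiplied by $1+u-\hat u$ at each event and by $1-\hat u$ at each atom without an event. The continuous part $\nu^{x,\mathrm{cont}}$ contributes $\exp(-\int u\,d\nu^{x,\mathrm{cont}})$. Altogether, $q^x$ is multiplied by $\prodi_{t\le\tau}\{1+dI^x_t(u)\}$. This product integral is the terminal value of the unique solution of
\[
V_t=1+\int_{[0,t]}V_{s-}\,dI^x_s(u)
\]
\citep[Theorem II.6.1]{ABGK}. The solution is $V_t=1+\eps S_t$, because $(1+\eps S_{t-})u=\eps h$. Finally, $S$ has mean zero by (a), so the new likelihood has total mass one.
\end{proof}

Let $\mathscr S_j$ be the linear space of sums $S=\sum_xS^x$, where $S^x=I^x(h^x)$ and $h^x\in\mathscr H_j$. Let $\mathscr T$ be the closure of $\bigcup_j\mathscr S_j$ in $L_2(P)$. Given such an $S$, apply Lemma \ref{lem:lin} to the four factors in turn. Let also $G_\eps$ be any path in $\mathcal G$ for which $P_{Q,G_\eps}$ is differentiable in quadratic mean at $P$, with score $S^G$. Then
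\[
dP_{Q_\eps,G_\eps}=\prod_x(1+\eps S^x)\,dP_{Q,G_\eps},\qquad
dP_{Q_\eps,G^*}=\prod_x(1+\eps S^x)\,dP^*.
\]
As the $S^x$ are bounded, the first identity shows that the submodel has score $S+S^G$. The second shows that $\Psi$ is a polynomial in $\eps$, with
\begin{equation}\label{eq:der}
\frac{d}{d\eps}\Psi(P_{Q_\eps,G_\eps})\Big|_{\eps=0}=\E^*[YS].
\end{equation}

By (a), the bounded variable $S^x$ has mean zero under every law with the factor $q^x$. These laws include $(1+\eps S^y)\,dP$ for $y\ne x$, and $P_{Q,G_\eps}$. Differentiating its mean along them gives
\begin{equation}\label{eq:orth}
\E[S^xS^y]=0\quad(y\ne x),\qquad \E[S^xS^G]=0.
\end{equation}

\subsection{Covariance with a score}

\begin{lemma}\label{lem:cov}
For $f,h\in\mathscr H_j$,
\begin{align}
\E^*[Y\,I^x(h)]&=\E^*\int h\,(k^x-\hat k^x)\,d\nu^x,\label{eq:cov1}\\
\E[I^x(f)\,I^x(h)]&=\E\int h\,(f-\hat f)\,d\nu^x.\label{eq:cov2}
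\end{align}
The first identity holds for every predictable $h$ with $\E^*\int|h|\,d\nu^x<\infty$.
\end{lemma}

\begin{proof}
Let $R$ have the factor $q^x$, let $X$ be bounded, and put $X_t=\E_R[X\mid\F_t]$. Suppose that $\E_R[X\int h\,dN^x]=\E_R\int h\,\xi\,dN^x$ for a bounded predictable $\xi$. Applying (a) to this identity, and (b) to $\E_R[X\int h\,d\nu^x]$, gives
\[
\E_R[X\,I^x(h)]=\E_R\int h\,(\xi-X_{t-})\,d\nu^x.
\]
For $(R,X)=(P^*,Y)$, we may take $\xi=m^x$ by \eqref{eq:m}, and then \eqref{eq:total} yields \eqref{eq:cov1}.

For $(R,X)=(P,I^x(f))$, we have $X_t=I^x_t(f)$. Optional stopping at the event times replaces $X$ by $X_t$ under the integral with respect to $N^x$. At an event, $X_t=X_{t-}+f-\hat f$. Taking this for $\xi$ yields \eqref{eq:cov2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:proof}

\begin{proof}
Put $D_j=\sum_xI^x(\mathbf 1_{B_j}wk^x)$, which belongs to $\mathscr S_j$. Take any $S=\sum_xI^x(h^x)$ in $\mathscr S_j$. We use \eqref{eq:orth} and \eqref{eq:cov2}, then \eqref{eq:change}, then \eqref{eq:cov1}:
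\begin{equation}\label{eq:key}
\begin{split}
\E[D_jS]&=\sum_x\E\int w\,h^x(k^x-\hat k^x)\,d\nu^x\\
&=\sum_x\E^*\int h^x(k^x-\hat k^x)\,d\nu^x=\E^*[YS].
\end{split}
\end{equation}

Let $\phi\in L_2(P)$ satisfy $\E[\phi S]=\E^*[YS]$ for all $S\in\bigcup_j\mathscr S_j$. Any gradient has this property by \eqref{eq:der}, and so does $WY-\Psi(P)$ when it is square integrable. By \eqref{eq:key}, $D_j$ is the orthogonal projection of $\phi$ on the closure of $\mathscr S_j$. These spaces increase, so $D_j$ converges in $L_2(P)$ to the projection of $\phi$ on $\mathscr T$. Almost surely, $D_j$ equals the right side of \eqref{eq:D} for all large $j$. Hence $D^*(P)$ is that projection.

In particular, $D^*(P)$ lies in $\mathscr T$. It therefore has mean zero, and by \eqref{eq:orth} it is orthogonal to every $S^G$. Consequently,
\[
\E[D^*(P)(S+S^G)]=\E[\phi S]=\E^*[YS].
\]
By \eqref{eq:der}, $D^*(P)$ is a gradient. Since it lies in the closed span of the scores, it is the canonical one.

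It remains to write out \eqref{eq:D}. As $w=1$ at time zero, the term $x=b$ is $\E^*[Y\mid\F_0]-\Psi(P)$. For $x=\ell$, put
\[
\bar m_t=\int m^\ell(t,z)\,\mu_t(dz)=\E^*[Y\mid\Delta N^\ell(t)=1,\F_{t-}],
\]
and split $k^\ell=\{m^\ell(t,z)-\bar m_t\}+\{\bar m_t-m^\ell(t,\emptyset)\}$. The first part has $\mu_t$-mean zero and gives the integral against $N^\ell$ in \eqref{eq:long}. The second does not involve the mark and gives the integral against $M^\ell$. The term $x=a$ is already in the stated form. For $x=d$ and $Y=N^d(\tau)$, we have $m^d(t,z)=1$. Moreover, $M^d$ varies only while $N^d(t-)=0$, and there $\Delta N^d(t)=0$ means $N^d(t)=0$.
\end{proof}

\begin{remark}[Tangent space]\label{rem:tangent}
By \eqref{eq:cov2}, $\E[I^x(h)^2]\le\E\int h^2d\nu^x$ for $h\in\mathscr H_j$. Truncation and restriction to $B_j$ thus show that $\mathscr T$ contains $I^x(h)$ whenever $\E\int h^2d\nu^x<\infty$. After splitting $h^\ell$ into its $\mu_t$-mean and a centered part, these are the scores in Lemmas 2--4 of RGL. So $\mathscr T$ is their tangent space. When $WY\in L_2(P)$, the proof gives $\E[D^*(P)S]=\E[WYS]$ for every $S\in\mathscr T$, whichever submodel is used to produce that score.
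\end{remark}

\subsection{The second-order remainder}\label{app:rem}

\begin{prop}\label{prop:rem}
Let $P$ and $P_0$ be equivalent laws satisfying Assumption \ref{ass:pos}, with $\nu^x_0=\rho^x\nu^x$. Suppose that no two of $\Lambda^\ell,\Lambda^a,\Lambda^d$ have an atom at the same time. Put $u^x=\rho^x-(1-\Delta\Lambda_0^x)/(1-\Delta\Lambda^x)$, with $0/0=1$. If $\E_0\int(w+w_0)(1+|u^x|)\,d\nu^x<\infty$ for each $x$, then \eqref{eq:rem} holds.
\end{prop}

\begin{proof}
By equivalence, $\Lambda^x$ and $\Lambda^x_0$ have the same atoms of size one. Substitution then shows that \eqref{eq:tilt} holds with $\nu_0^x$ and $u^x$ in place of $\nu^x_\eps$ and $u$. As in Lemma \ref{lem:lin}, the density process of $P_0^*$ with respect to $P^*$ is
\[
V_t=\prod_x\Prodi_{s\le t}\{1+dI^x_s(u^x)\}.
\]
No two of these factors jump together, so $V_\tau-1=\sum_xI^x(V_-u^x)$. Apply \eqref{eq:cov1}, and then use (b) to pass from $P^*$ to $P_0^*$ and from $P_0^*$ to $P_0$:
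\begin{align*}
\Psi(P_0)-\Psi(P)&=\E^*[Y(V_\tau-1)]=\sum_x\E^*\int V_-u^x(k^x-\hat k^x)\,d\nu^x\\
&=\sum_x\E_0\int w_0\,k^x(u^x-\hat u^x)\,d\nu^x=\sum_x\E_0\int w_0\,k^x\,d(\nu_0^x-\nu^x).
\end{align*}
Here we also used that $\int u\hat k\,d\nu$ and $\int k\hat u\,d\nu$ both equal $\sum_t\hat u_t\hat k_t$, with or without a weight depending on time. By (a), $P_0D^*(P)=\sum_x\E_0\int w\,k^x\,d(\nu^x_0-\nu^x)$. Subtract the two expressions. The baseline terms cancel because both weights are one at time zero.
\end{proof}

\begin{remark}[Ties]
Unlike Theorem \ref{thm:main}, formula \eqref{eq:rem} needs the restriction on atoms. Take $\tau=2$, with no treatment or censoring. At time 1, let a covariate visit and death occur independently with probabilities $p$ and $r$. Let a survivor die at time 2 exactly when the visit occurred. Then $\Psi(P)=1-(1-p)(1-r)$ and
\[
D^*(P)=(1-r)\{N^\ell(1)-p\}+(1-p)\{N^d(1)-r\}.
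\]
This gives $R_2(P,P_0)=(p-p_0)(r-r_0)$, although $w=w_0=1$.
\end{remark}

\end{document}
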